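\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\ob}[1]{\mathsf{#1}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\OB}{\mathcal{OB}}
\newcommand{\AOB}{\mathcal{AOB}}
\newcommand{\AQ}{\mathcal{AQ}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\k}{\Bbbk}

\begin{document}

\title[Oriented Brauer and skein categories of towers]
{A basis theorem for the oriented Brauer and skein categories of a tower of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

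\begin{abstract}
We attach a category of oriented diagrams to any tower of algebras over the Hecke algebras. Whenever the tower has a PBW decomposition, we determine all morphism spaces of this category, over an arbitrary commutative ring. We deduce basis theorems for the affine oriented Brauer category of a Frobenius superalgebra that need not be symmetric, and for its quotient by an arbitrary ideal of dots and tokens. We also prove Savage's basis conjecture for the quantum affine isomeric supercategory, and its cyclotomic analog.
\end{abstract}

\maketitle

\section{Introduction}

We work over a commutative ring $\k$. Brundan, Comes, Nash and Reynolds \cite{BCNR} found bases for the morphism spaces of the affine oriented Brauer category $\AOB$, and of its cyclotomic quotient $\OB^f$ for a monic polynomial $f$. The strands in these categories carry elements of $\k[x]$ or $\k[x]/(f)$. In this article they carry elements of an arbitrary algebra $B$, which we call \emph{beads}. The way in which beads meet crossings is prescribed by a tower of algebras $H=(H_n)_{n\ge0}$. We show that a PBW theorem for the tower, which involves upward strands only, always implies a basis theorem for the resulting category $\OS(H)$.

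The theorems of \cite{BCNR} have been extended several times. The category $\AOB$ is the Heisenberg category of central charge zero \cite{B2}. Brundan, Savage and Webster proved basis theorems in every central charge for the Heisenberg categories of \emph{symmetric} Frobenius superalgebras and their generalized cyclotomic quotients \cite{BSW2}, and for the quantum versions \cite{BSW1,BSW3}; see also \cite{B1,MS}. One non-symmetric example, the Clifford superalgebra, is treated in \cite{BCK,GRSS}. Its quantum analog $\AQ$ was introduced by Savage \cite{S2}, who conjectured a basis for it and proposed the study of its cyclotomic quotients. For unoriented categories with one dot generator, a general criterion based on rewriting appears in \cite{BS}.

Our main results are Theorems~\ref{thm1} and~\ref{thm2}. In Theorem~\ref{thm3} we use them to remove, in central charge zero, both the symmetry hypothesis and the restriction to quotients by monic polynomials. In Theorem~\ref{thm4} we settle Savage's conjecture and the cyclotomic case. We do not treat non-zero central charge, nor the non-scalar quadratic relations of \cite{BSW3}.

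Linear independence is proved by constructing the functor $\Hom(\varnothing,-)$ directly from a Markov trace. The trace is modeled on Ocneanu's \cite{J}, on Lambropoulou's version with looping elements \cite{L}, and on the relative traces of \cite{CP}. The idea of recovering duals from partial traces is that of Joyal, Street and Verity \cite{JSV}. Here the trace takes values in a universal, possibly non-commutative, algebra of bubbles, and we show that every obstruction to its existence occurs already on two strands. The rest of the introduction contains the definitions and precise statements.

\subsection*{\boldmath The category $\OS$}
Fix $z,\delta\in\k$ such that $\theta:=1-z\delta$ is a unit. Let $\OS$ be the strict $\k$-linear monoidal category generated by objects $\up,\down$ and morphisms
\[
c:\varnothing\to\up\down,\qquad d:\down\up\to\varnothing,\qquad
s:\up\up\to\up\up,\qquad t:\up\down\to\down\up,
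\]
subject to the relations
\begin{gather}
(\up d)\circ(c\up)=\up,\qquad (d\down)\circ(\down c)=\down,\label{zig}\\
s^2=zs+\up\up,\qquad (\up s)\circ(s\up)\circ(\up s)=(s\up)\circ(\up s)\circ(s\up),\label{hecke}\\
t\text{ is inverse to }\sigma:=(d\up\down)\circ(\down s\down)\circ(\down\up c),\qquad d\circ t\circ c=\delta.\label{inv}
\end{gather}
For $z=0$ this is the oriented Brauer category $\OB(\delta)$, by \cite[Theorem 1.1]{BCNR}. In general it is a form of the HOMFLYPT skein category \cite{T,B1}. Its objects are words in $\up$ and $\down$. A pair of words $(\ob a,\ob b)$ has \emph{size $n$} if there is an oriented Brauer diagram $\ob a\to\ob b$ with $n$ strands. If there is no such diagram for any $n$, then $\Hom(\ob a,\ob b)=0$ in all of our categories.

\subsection*{\boldmath The category $\OS(H)$}
A \emph{tower} $H$ is a sequence of algebra homomorphisms $\k=H_0\to H_1\to H_2\to\cdots$ together with elements $s_n\in H_{n+1}$, for $n\geq1$, such that
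\[
s_n^2=zs_n+1,\qquad s_ns_{n+1}s_n=s_{n+1}s_ns_{n+1},\qquad s_n\text{ commutes with }H_{n-1}.
\]
The Hecke algebras $K_n=\langle s_1,\dots,s_{n-1}\rangle$, with their usual bases $\{s_w\mid w\in S_n\}$, form the basic example. Put $B:=H_1$, and for $b\in B$ let
\[
b^{(i)}:=(s_{i-1}\cdots s_1)\,b\,(s_{i-1}\cdots s_1)^{-1}\in H_i.
\]
We call $H$ a \emph{PBW tower} if the following map is bijective for every $n$:
\begin{equation}\label{pbw}
B^{\otimes n}\otimes K_n\to H_n,\qquad b_1\otimes\cdots\otimes b_n\otimes g\mapsto b_1^{(1)}\cdots b_n^{(n)}g.
\end{equation}

Let $\OS(H)$ be the right $\OS$-module category obtained from $\OS$ by adjoining algebra homomorphisms $H_n\to\End(\up^n)$. These are required to carry $H_n\to H_{n+1}$ to $-\otimes\up$, and $s_i$ to the crossing of the $i$th and $(i+1)$th strands. Thus beads are placed on the leftmost strand. Each $b\in B$ defines a \emph{bubble}
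\[
\Delta(b):=d\circ t\circ(b\down)\circ c\in\End_{\OS(H)}(\varnothing).
\]

Let $T(B)$ be the tensor algebra of the $\k$-module $B$, with generators written $[b]$. In a PBW tower, $H_2=BB^{(2)}\oplus Bs_1B$, and both summands are copies of $B\otimes B$. So there is a linear map $\tau:H_2\to T(B)$ with $\tau(ab^{(2)})=[a][b]$ and $\tau(as_1b)=[ab]$. Define
\begin{equation}\label{Z}
Z(H):=T(B)\big/\big\langle\,[1]-\delta,\ \tau(s_1g-gs_1)\ \big|\ g\in H_2\,\big\rangle.
\end{equation}

\begin{theorem}\label{thm1}
Let $H$ be any PBW tower. Then $[b]\mapsto\Delta(b)$ defines an algebra isomorphism $Z(H)\cong\End_{\OS(H)}(\varnothing)$, and the map
\[
H_n\otimes Z(H)\to\End_{\OS(H)}(\up^n),\qquad h\otimes\zeta\mapsto h\circ(\zeta\,\up^n),
\]
is bijective. If $(\ob a,\ob b)$ has size $n$, then bending and reordering the ends of the strands gives isomorphisms of right $Z(H)$-modules
\[
\Hom_{\OS(H)}(\ob a,\ob b)\cong\End_{\OS(H)}(\up^n)\cong B^{\otimes n}\otimes K_n\otimes Z(H).
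\]
\end{theorem}

In particular, if $B$ has a $\k$-basis $\mathbf B$, then $\Hom_{\OS(H)}(\ob a,\ob b)$ is free over $Z(H)$. A basis is given by the morphisms corresponding to $b_1^{(1)}\cdots b_n^{(n)}s_w$ for $b_i\in\mathbf B$ and $w\in S_n$. We call these the \emph{standard diagrams}. There is one for each oriented Brauer diagram $\ob a\to\ob b$ with strands labeled by $\mathbf B$.

\subsection*{\boldmath The category $\OS(H)^I$}
Suppose now that $H$ is a tower of superalgebras, possibly purely even, in which the $s_n$ are even. We call $H$ \emph{local} if $H_2$ has a subsuperalgebra $B'$ that supercommutes with $B$ and satisfies
\begin{equation}\label{local}
s_1B+BB'=B's_1+BB',\qquad s_1B'+BB'=Bs_1+BB'.
\end{equation}
One thinks of $B'$ as the beads on the second strand, so that (\ref{local}) lets beads pass through a crossing modulo terms without crossings. For an ideal $I$ of $B$, let $\OS(H)^I$ be the quotient of $\OS(H)$ by the right tensor ideal generated by $I$.

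\begin{theorem}\label{thm2}
Let $H$ be a local PBW tower and $I$ be any $\Z/2$-graded two-sided ideal of $B$. Then the algebras $H_n/H_nIH_n$ $(n\ge1)$ form a PBW tower. The endomorphism algebra of $\varnothing$ in $\OS(H)^I$ is $Z^I:=Z(H)/\langle[b]\mid b\in I\rangle$, and for $(\ob a,\ob b)$ of size $n$ we have
\[
\Hom_{\OS(H)^I}(\ob a,\ob b)\cong(B/I)^{\otimes n}\otimes K_n\otimes Z^I.
\]
\end{theorem}

\subsection*{\boldmath The category $\AOB(A)$}
Let $A$ be a superalgebra with an automorphism $\psi$ and an even element $\omega\in A\otimes A$ such that, for all $a\in A$,
\begin{equation}\label{omega}
(a\otimes1)\omega=\omega(1\otimes a),\quad
(1\otimes a)\omega=\omega(\psi(a)\otimes1),\quad
\operatorname{flip}(\omega)=(\psi^{-1}\otimes1)(\omega).
\end{equation}
Every Frobenius superalgebra with an even trace is an example. There $\psi$ is the Nakayama automorphism and $\omega=\sum b\otimes b^\vee$, summed over a basis and its left dual basis.

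Let $B=A[x;\psi]$ be the skew polynomial superalgebra in which $x$ is even and $ax=x\psi(a)$. The monoidal supercategory $\AOB(A)$ is obtained from the unspecialized oriented Brauer category $\OB$ by adjoining a homomorphism $B\to\End(\up)$ with
\begin{equation}\label{slide}
(\up a)\circ s=s\circ(a\up)\quad(a\in A),\qquad(\up x)\circ s=s\circ(x\up)+\omega.
\end{equation}
We call $x$ a \emph{dot} and the elements of $A$ \emph{tokens}. In the Frobenius case this is the mirror image of the Frobenius Heisenberg category of central charge zero from \cite{S1}. Write $\AOB(A)^I$ for its quotient by the right tensor ideal generated by $I\subseteq B$.

\begin{theorem}\label{thm3}
Let $Z:=\End_{\AOB(A)}(\varnothing)$, filtered by the number of dots, and let $(\ob a,\ob b)$ have size $n$.
\begin{itemize}
\item[(i)] The bubbles induce an isomorphism from the supersymmetric algebra $\Sym(B/[B,B])$ to $\gr Z$. If $B/[B,B]$ is projective over $\k$, then $Z$ itself is isomorphic to $\Sym(B/[B,B])$.
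\item[(ii)] For every $\Z/2$-graded two-sided ideal $I$ of $B$, putting $Z^I:=Z/\Delta(I)Z$, we have $\Hom_{\AOB(A)^I}(\ob a,\ob b)\cong(B/I)^{\otimes n}\otimes\k S_n\otimes Z^I$.
\item[(iii)] Suppose that $A$ has a homogeneous basis $\mathbf A$, and that $I=fB=Bf$ for an even monic $f$ of degree $\ell$; we allow $I=0$ and $\ell=\infty$. Then $\Hom_{\AOB(A)^I}(\ob a,\ob b)$ is free over $Z^I$. A basis is given by the oriented Brauer diagrams $\ob a\to\ob b$ with a bead $x^ra$ $(0\le r<\ell,\ a\in\mathbf A)$ at the outward-pointing end of each strand.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) produces new quotients even for symmetric $A$. Take $A=\k[\varepsilon]/(\varepsilon^2)$, $\omega=\varepsilon\otimes1+1\otimes\varepsilon$ and $I=(x^2,\varepsilon x)$, an ideal that is not generated by a monic polynomial. The morphism spaces of $\AOB(A)^I$ are then free of rank $3^nn!$ over the polynomial ring $\k[\Delta(1),\Delta(\varepsilon),\Delta(x)]$.
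\end{remark}

\subsection*{\boldmath The category $\AQ$}
Take $\delta=0$ and any $z\in\k$. The \emph{quantum affine isomeric supercategory} $\AQ$ of \cite{S2} is the monoidal supercategory obtained from $\OS$ by adjoining two odd tokens $p,q:\up\to\up$ subject to
\begin{gather}
p^2=q^2=-\up,\qquad s\circ(p\up)=(\up p)\circ s,\qquad s\circ(\up q)=(q\up)\circ s,\label{aq1}\\
\Delta(p)=\Delta(q)=0.\label{aq2}
\end{gather}
Its algebra of beads is $B=\k\langle p,q\rangle/(p^2+1,q^2+1)$, which has the alternating words in $p$ and $q$ as a basis. Put $X:=pq$, so that $X^{-1}=qp$.

For each oriented Brauer diagram, choose a tangle diagram lifting it in which no strand crosses itself and any two strands cross at most once. Also choose a point on each strand, for instance near its terminus. A \emph{normally ordered diagram} is one of these lifts with an alternating word at each chosen point.

\begin{theorem}\label{thm4}
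The algebra $\Lambda:=\End_{\AQ}(\varnothing)$ is the polynomial algebra on the bubbles $\Delta(X^r)$ for $r\ge1$. The normally ordered diagrams $\ob a\to\ob b$ form a $\Lambda$-basis of $\Hom_{\AQ}(\ob a,\ob b)$, whether $\Lambda$ acts by tensoring on the left or on the right. Moreover, for every $\Z/2$-graded two-sided ideal $I$ of $B$ and $(\ob a,\ob b)$ of size $n$, the quotient $\AQ^I$ by the right tensor ideal generated by $I$ satisfies
\[
\Hom_{\AQ^I}(\ob a,\ob b)\cong(B/I)^{\otimes n}\otimes K_n\otimes\Lambda/\Delta(I)\Lambda.
\]
\end{theorem}

The first two assertions give the basis conjectured in \cite{S2}.

\begin{remark}
Let $I=fB$, where $f$ is a monic polynomial of degree $m\geq1$ in the central element $X+X^{-1}$. We will see that $\Delta(X^{-r})=-\Delta(X^r)$ and that $\Delta$ vanishes on odd beads. So $\Delta(I)$ is spanned by the elements $\Delta(X^rf)=\Delta(X^{r+m})+\cdots$ for $r\ge1$. Hence the morphism spaces of this cyclotomic quotient are free of rank $(4m)^nn!$ over $\k[\Delta(X),\dots,\Delta(X^m)]$.
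\end{remark}

\section{Preliminaries}

\subsection{Conventions}
An object also denotes its identity morphism. Juxtaposition of a morphism with an object is the tensor product, whereas inside $H_n$ juxtaposition is multiplication. When working in $H_2$ we abbreviate $s_1$ to $s$. The parity of a homogeneous element $b$ is $|b|$, and $[B,B]$ is the span of all supercommutators.

\subsection{Generators and relations}\label{gr}
We use the description of a monoidal presentation as a linear one from \cite[\S2.6]{BCNR}. As a $\k$-linear category, $\OS(H)$ is generated by the morphisms $\ob a\,g\,\ob b$ for $g\in\{c,d,s,t\}$ and $h\,\ob a$ for $h\in H_m$. The relations are of three kinds:
\begin{itemize}
\item the relations (\ref{zig})--(\ref{inv}), tensored on both sides with words;
\item the relations of the tower, tensored on the right with words;
\item the \emph{interchange relations}, which say that two generators occupying disjoint subwords commute.
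\end{itemize}

\subsection{Mates}\label{mates}
Let $c_n:\varnothing\to\up^n\down^n$ consist of $n$ nested copies of $c$. The mate $g^*\in\End(\down^n)$ of $g\in\End(\up^n)$ in a monoidal category is determined by $(\up^ng^*)\circ c_n=(g\down^n)\circ c_n$. From (\ref{zig}) we get
\begin{align}
(\up\sigma)\circ(c\up)&=(s\down)\circ(\up c),&(\sigma\down)\circ(\down c)&=(\up s^*)\circ(c\down),\label{cups}\\
(\up d)\circ(\sigma\up)&=(d\up)\circ(\down s),&(d\down)\circ(\down\sigma)&=(\down d)\circ(s^*\up).\label{caps}
\end{align}
Bending one or two strands in the braid relation gives
\begin{equation}\label{mixed}
\begin{aligned}
(\up\sigma)\circ(\sigma\up)\circ(\down s)&=(s\down)\circ(\up\sigma)\circ(\sigma\up),\\
(\sigma\down)\circ(\down\sigma)\circ(s^*\up)&=(\up s^*)\circ(\sigma\down)\circ(\down\sigma).
\end{aligned}
\end{equation}
The same identities hold with $s^{-1}=s-z$ and $\sigma^-:=\sigma-z\,c\circ d$ in place of $s$ and $\sigma$. The morphism $\sigma^-$ has the inverse $t+z\theta^{-1}\,t\circ c\circ d\circ t$.

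Define isomorphisms $\gamma^\pm_{\ob a}:\ob a\up\to\up\ob a$ by
\[
\gamma^\pm_\up=s^{\mp1},\qquad\gamma_\down^+=\sigma,\qquad\gamma_\down^-=\sigma^-,\qquad
\gamma^\pm_{\ob{ab}}=(\gamma^\pm_{\ob a}\ob b)\circ(\ob a\gamma^\pm_{\ob b}).
\]
They are natural with respect to $c$, $d$ and $s$, by the left-hand identities in (\ref{cups})--(\ref{caps}) and the braid relation. Hence they are natural with respect to $\sigma$ and its inverse $t$, so on all of $\OS$.

\subsection{Towers}
In any tower we have $s_i(s_n\cdots s_1)=(s_n\cdots s_1)s_{i+1}$ for $i<n$. Therefore $K_n$ commutes with $B^{(n+1)}$.

\begin{lemma}\label{span}
Let $n\ge1$, $u:=s_n\cdots s_2$ and $K':=\langle s_2,\dots,s_n\rangle$. For any submodule $M$ of $B$,
\[
H_n\,u\,M^{(2)}K_2K'=H_nM^{(n+1)}K_{n+1}.
\]
Consequently, if each $H_n$ is generated by $B$ and $K_n$, and $H_2=BB^{(2)}K_2$, then the maps (\ref{pbw}) are surjective.
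\end{lemma}

\begin{proof}
The inclusion $\subseteq$ holds because $uM^{(2)}=M^{(n+1)}u$. For the other inclusion, note that $K_{n+1}=K'K_2K'$ and that $K'$ commutes with $B$. Thus
\[
M^{(n+1)}K_{n+1}=us_1MK_{n+1}=us_1K'MK_2K'=K_n\,uM^{(2)}K_2K'.
\]
Under the additional hypotheses, $H_nB^{(n+1)}K_{n+1}=H_nuH_2K'$. This submodule contains $1$ and is stable under right multiplication by $K_{n+1}$ and by $B$. So it equals $H_{n+1}$, and we conclude by induction.
\end{proof}

\section{Affine categories and their towers}

\subsection{Transport of beads}\label{transport}
Let $\mathcal A$ be a monoidal supercategory obtained from $\OS$ by adjoining endomorphisms $y$ of $\up$ subject to some relations. Suppose that $H$ is a tower generated by the $y$'s and the $s_i$, and that its relations hold in $\mathcal A$. Then there is a functor $F:\OS(H)\to\mathcal A$ of right $\OS$-module categories.

To prove that $F$ is faithful, it suffices to extend each $y$ to a supernatural endomorphism $(y_{\ob a})$ of the functor $\ob a\mapsto\ob a\up$ on $\OS(H)$, in such a way that the defining relations of $\mathcal A$ hold. For then $\mathcal A$ acts on $\OS(H)$ from the right, and acting on $\varnothing$ is a left inverse to $F$.

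For $y\in B$ consider
\[
y^\pm_{\ob a}:=(\gamma_{\ob a}^\pm)^{-1}\circ(y\,\ob a)\circ\gamma^\pm_{\ob a}\in\End_{\OS(H)}(\ob a\up).
\]
This family is natural with respect to morphisms of $\OS$, and it satisfies
\begin{equation}\label{rec}
y^\pm_{\ob a\up}=(\ob a\,s^{\pm1})\circ(y^\pm_{\ob a}\up)\circ(\ob a\,s^{\mp1}).
\end{equation}
Also $y^\pm_{\up\ob a}$ is the conjugate of $(s^{\pm1}ys^{\mp1})\,\ob a$ by $\up\gamma^\pm_{\ob a}$. Hence $y^\pm$ is supernatural on all of $\OS(H)$ provided that $s^{\pm1}ys^{\mp1}$ supercommutes with $B$.

\subsection{\boldmath The tower for $\AOB(A)$}\label{towerA}
Let $z=0$ and $B=A[x;\psi]$. Let $H_n$ be generated by $B$ and $\k S_n$, with the following relations. First, $s_i$ commutes with $B$ for $i\ge2$. Second, the elements
\[
a^{(2)}\ \ (a\in A)\qquad\text{and}\qquad x':=x^{(2)}+\Omega,\quad\text{where }\Omega:=\omega s,
\]
supercommute with $B$. Here $\omega$ is viewed in $A^{(1)}A^{(2)}$. By (\ref{omega}),
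\begin{equation}\label{Om}
a\,\Omega=\Omega\,a,\qquad a^{(2)}\Omega=\Omega\,\psi(a)^{(2)}\qquad(a\in A).
\end{equation}
Let $B'$ be generated by $A^{(2)}$ and $x'$. It is enough to check (\ref{local}) on generators, and $sx=x's-\omega$ and $sx'=xs+s\omega s$. So this tower is local.

When forming $\OS(H)$ we extend scalars to $\k[\delta]$ for an indeterminate $\delta$, so that $\OS$ is the unspecialized category $\OB$.

\begin{lemma}\label{idA}
The functor $F:\OS(H)\to\AOB(A)$ is an isomorphism.
\end{lemma}

\begin{proof}
The relations (\ref{slide}) and their mates allow every bead to be moved to the leftmost position, at the cost of terms with fewer dots. So $F$ is full.

For faithfulness we follow \S\ref{transport}. The families $a^+$ $(a\in A)$ are supernatural. They define a right action on $\OS(H)$ of the symmetric monoidal supercategory of oriented Brauer diagrams with tokens.

For the dot we use Jucys--Murphy morphisms, as in \cite[\S3.3]{BCNR}. Let $\Omega_{\ob a}\in\End(\ob a\up)$ be the following sum over the letters of $\ob a$. A letter $\up$ contributes $\Omega$, applied to that letter and the last strand. A letter $\down$ contributes minus the transpose of $\Omega$ in its first factor. Crossings permute these terms, and the two terms coming from a cup or a cap cancel. So $\Omega_{\ob a}$ is natural with respect to $\OB$.

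Put $x_{\ob a}:=x^+_{\ob a}+\Omega_{\ob a}$. Then $x_{\up\ob a}$ is the sum of $\up\,\Omega_{\ob a}$ and the conjugate of $x'\ob a$ by $\up\gamma^+_{\ob a}$. Both summands commute with $B$ on the first strand, so $(x_{\ob a})$ is natural on $\OS(H)$. The relation $ax=x\psi(a)$ follows from (\ref{Om}). The relations (\ref{slide}) follow from (\ref{rec}) and the definition of $\Omega_{\ob a\up}$.
\end{proof}

\subsection{\boldmath The tower for $\AQ$}\label{towerQ}
Let $\delta=0$ and $B=\k\langle p,q\rangle/(p^2+1,q^2+1)$. Let $H_n$ be generated by $B$ and $K_n$, with the relations that $s_i$ commutes with $B$ for $i\ge2$ and that
\[
p':=sps^{-1}\qquad\text{and}\qquad q':=s^{-1}qs
\]
supercommute with $B$. Equivalently, $q$ supercommutes with $sBs^{-1}$ and $p$ supercommutes with $s^{-1}Bs$. We have
\begin{equation}\label{pq}
sp=p's,\quad qs=sq',\quad ps=sp'+z(p-p'),\quad q's=sq+z(q'-q).
\end{equation}
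So the tower is local, with $B'$ generated by $p'$ and $q'$. We also record that
\begin{equation}\label{two}
s^{-1}bs=b^{(2)}+z(sb-bs)\qquad(b\in B).
\end{equation}
Let $\widehat{\AQ}$ be defined like $\AQ$, but without the relations (\ref{aq2}).

\begin{lemma}\label{idQ}
The tower $H$ is a PBW tower, and $F:\OS(H)\to\widehat{\AQ}$ is an isomorphism.
\end{lemma}

\begin{proof}
The families $p^+$ and $q^-$ are supernatural, and they satisfy (\ref{aq1}) by (\ref{rec}). So $F$ is faithful. It is full because (\ref{aq1}) and its mates give $\ob a\,p=F(p^+_{\ob a})$ and $\ob a\,q=F(q^-_{\ob a})$.

Put $M:=BB^{(2)}K_2=BB^{(2)}+BsB$. It is stable under right multiplication by $s$ and $q$. By (\ref{two}) we also have $M=Bs^{-1}Bs+BsB$, so $M$ is stable under right multiplication by $p$. Hence $M=H_2$, and (\ref{pbw}) is surjective by Lemma~\ref{span}.

By base change, it suffices to prove injectivity for $\k=\Z[z]$. Embed this ring in $\mathbb C(v)$ by $z\mapsto v-v^{-1}$. We use the affine Sergeev algebra over $\mathbb C(v)$ from \cite[\S3]{JN}. It is generated by the Hecke algebra, anticommuting elements $C_1,\dots,C_n$ with $C_i^2=-1$, and commuting invertible elements $X_1,\dots,X_n$. The relations are
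\begin{align*}
s_iC_i&=C_{i+1}s_i,& s_iX_i&=X_{i+1}s_i-z(X_{i+1}-C_iC_{i+1}X_i),\\
C_iX_i&=X_i^{-1}C_i,& s_iX_{i+1}&=X_is_i+z(1+C_iC_{i+1})X_{i+1},
\end{align*}
together with $C_iX_j=X_jC_i$ for $i\neq j$, and $s_i$ commutes with $C_j$ and $X_j$ for $j\ne i,i+1$. This algebra has the basis $X^\alpha C^\epsilon s_w$, where $\alpha\in\Z^n$, $\epsilon\in\{0,1\}^n$ and $w\in S_n$; see \cite[\S3]{JN} and \cite[Theorem 2.2]{BK}. The $\Z[z]$-span $S$ of this basis is a subring, and $S/zS$ is the wreath product $(B/zB)^{\otimes n}\rtimes S_n$.

The relations give $C_1X_1s_1=s_1C_2X_2$. So $p\mapsto C_1$ and $q\mapsto-C_1X_1$ define a homomorphism $H_n\to S$. Its composite with (\ref{pbw}) is a map of free $\Z[z]$-modules that is bijective modulo $z$. Such a map is injective.
\end{proof}

\section{Representations}

\subsection{Coordinates}\label{coord}
Let $H$ be any tower. A \emph{system} is a sequence of $(H_n,K_n)$-bimodules $W_n$ $(n\geq0)$, together with $(H_n,K_n)$-bimodule maps
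\[
W_n\to W_{n+1}\qquad\text{and}\qquad\tr:W_{n+1}\to W_n.
\]
The first of these is suppressed from the notation. For example, $E_n:=\End_{\OS(H)}(\up^n)$ is a system under $g\mapsto g\up$ and the partial trace
\[
\tr(g):=(\up^n(d\circ t))\circ(g\down)\circ(\up^nc).
\]
For $0\le i,j\le n$, put $L_i^n:=s_{i+1}\cdots s_n$ and $R^n_j:=s_n\cdots s_{j+1}$.

Given a system, set $W(\ob a):=W_n$ if $\ob a$ has $n$ letters $\up$ and $n$ letters $\down$, and $W(\ob a):=0$ if the two numbers differ. We let the generators of \S\ref{gr} act as follows.
\begin{itemize}
\item[(a)] The generator $h\,\ob a$ is left multiplication by $h$.
\item[(b)] A copy of $s$ on the $i$th and $(i+1)$th letters $\up$, counted from the left, is left multiplication by $s_i$.
\item[(c)] Every copy of $t$ is the identity.
\item[(d)] Suppose that $\ob{ab}$ has $n$ letters of each kind, that $\ob a$ contains $i$ letters $\up$, and that $\ob b$ contains $j$ letters $\down$. Then $\ob a\,c\,\ob b$ and $\ob a\,d\,\ob b$ act respectively by
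\[
w\mapsto L^n_i\,w\,R^n_j\qquad\text{and}\qquad w\mapsto\tr\big((L_i^n)^{-1}w\,(R_j^n)^{-1}\big).
\]
We say that this cup or cap is in \emph{position} $(i,j)$.
\end{itemize}

For a word $\ob a$ with $n$ letters of each kind, let $\pi_{\ob a}:\ob a\to\up^n\down^n$ be the isomorphism that sorts it using copies of $\sigma$. Any two ways of doing this agree by the interchange relations. We identify $E_n$ with $\Hom_{\OS(H)}(\varnothing,\ob a)$ through the bijection $g\mapsto\pi_{\ob a}^{-1}\circ(g\down^n)\circ c_n$.

\begin{lemma}\label{regular}
Under these identifications, the functor $\Hom_{\OS(H)}(\varnothing,-)$ is given by {\rm(a)--(d)}.
\end{lemma}

\begin{proof}
Rules (a) and (c) are clear, and (b) follows from (\ref{mixed}). The second identity in (\ref{mixed}) shows likewise that $s^*$, applied to the $j$th and $(j+1)$th letters $\down$ counted from the right, is right multiplication by $s_j$.

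By (c) and interchange, the action of a cup or cap depends only on $n$ and its position. Denote it by $C_{i,j}$ or $D_{i,j}$. The identities (\ref{cups}) and (\ref{caps}) say that
\begin{align*}
C_{i,j}(w)&=s_{i+1}C_{i+1,j}(w),&C_{i,j}(w)&=C_{i,j+1}(w)s_{j+1},\\
D_{i+1,j}(w)&=D_{i,j}(s_{i+1}w),&D_{i,j+1}(w)&=D_{i,j}(ws_{j+1}).
\end{align*}
Since $C_{n,n}(w)=w$ and $D_{n,n}=\tr$, rule (d) follows.
\end{proof}

\subsection{Markov systems}
We call a system \emph{Markov} if it satisfies the following identities whenever they make sense:
\begin{align}
s_{n+1}w&=ws_{n+1}&&(w\in W_n),\tag{M0}\\
\tr(w)=\delta w,\quad\tr(s_nw)&=\tr(ws_n)=w&&(w\in W_n),\tag{M1}\\
\tr(s_{n+1}^{\pm1}ws_{n+1}^{\mp1})&=\tr(w)&&(w\in W_{n+1}),\tag{M2}\\
\tr^2(s_{n+1}w)&=\tr^2(ws_{n+1})&&(w\in W_{n+2}).\tag{M3}
\end{align}
In (M1), and on the right of (M2), $\tr$ is the map $W_{n+1}\to W_n$.

\begin{lemma}\label{markov}
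The rules {\rm(a)--(d)} define a functor $\OS(H)\to\k\text{\rm-mod}$ if and only if the system is Markov. In particular, $(E_n)$ is Markov.
\end{lemma}

\begin{proof}
Assume that the system is Markov. We check the relations of \S\ref{gr}, using the identity
\begin{equation}\label{shift}
L_i^ns_k=s_{k+1}L_i^n\qquad(i<k<n)
\end{equation}
and its reverse. The relations of the tower and (\ref{hecke}) are clear.

For $i<n$, (\ref{shift}) gives $(L^n_{i+1})^{-1}L^n_i=gs_ng^{-1}$ with $g=L_i^{n-1}\in K_n$. There is a similar formula for the $R$'s. So by (M1),
\[
\tr\big((L^n_{i+1})^{-1}L^n_iw\big)=w=\tr\big(wR^n_j(R^n_{j+1})^{-1}\big)\qquad(w\in W_n).
\]
These are the relations (\ref{zig}). The morphism $\sigma$ acts by
\[
w\mapsto\tr\big((L^n_i)^{-1}s_{i+1}L^n_{i+1}\,w\,R^n_j(R^n_{j+1})^{-1}\big)=w,
\]
and $d\circ t\circ c$ acts by $w\mapsto\tr(w)=\delta w$. This proves (\ref{inv}).

We turn to the interchange relations. Those involving $t$ hold because $t$ does not alter positions. Those involving only $s$ and $H$ are clear. An element of $H_m$ or a crossing lying to the left of a cup or cap in position $(i,j)$ belongs to $H_i$, so it commutes with $L^n_i$. A crossing lying to the right is dealt with by (\ref{shift}).

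It remains to consider two generators that are cups or caps. Delete their four letters. Suppose that the remaining word has $n$ letters of each kind, and that the left and right generators have positions $(i,j)$ and $(i',j')$ in it. Then $i\le i'$ and $j\ge j'$. Put $L:=L^{n+1}_{i'+1}L^n_i$ and $R:=R^n_{j'}R^{n+1}_{j+1}$. By (\ref{shift}) and its reverse,
\[
L_i^{n+1}L^n_{i'}=Ls_{n+1},\qquad R_j^nR_{j'}^{n+1}=s_{n+1}R.
\]
Using this, the two composites to be compared are as follows.
\begin{itemize}
\item For two cups, they send $w$ to $Lws_{n+1}R$ and $Ls_{n+1}wR$.
\item For two caps, they send $LwR$ to $\tr^2(ws_{n+1}^{-1})$ and $\tr^2(s_{n+1}^{-1}w)$.
\item For a cup on the left and a cap on the right, they send $L^n_{i'}wR^n_{j'}$ to $L^n_i\tr(w)R^n_j$ and $L^n_i\tr(s_{n+1}ws_{n+1}^{-1})R^n_j$.
\item For a cap on the left and a cup on the right, they send $L^n_iwR^n_j$ to $L^n_{i'}\tr(w)R^n_{j'}$ and $L^n_{i'}\tr(s_{n+1}^{-1}ws_{n+1})R^n_{j'}$.
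\end{itemize}
They agree by (M0), (M3), (M2) and (M2), respectively.

Conversely, suppose that the rules define a functor. Taking the coordinates of all positions as large as possible in these computations yields (M0)--(M3). The last assertion now follows from Lemma~\ref{regular}.
\end{proof}

\subsection{\boldmath A representation of $\OS(H)$}\label{universal}
Let $H$ be a PBW tower. Recall that $K_{n+1}=\bigoplus_{j=0}^nK_nR_j^n$ and that $K_n$ commutes with $B^{(n+1)}$. Hence
\[
H_{n+1}=\bigoplus_{j=0}^nH_nB^{(n+1)}R^n_j,
\]
and each summand is a copy of $H_n\otimes B$. Let $W_n:=H_n\otimes Z(H)$, with $H_n$ and $K_n$ acting on the first factor. For $h\in H_n$ and $b\in B$, define
\[
\tr\big(hb^{(n+1)}R^n_j\otimes\zeta\big):=
\begin{cases}h\otimes[b]\zeta&\text{if }j=n,\\ hb^{(n)}R_j^{n-1}\otimes\zeta&\text{if }j<n.\end{cases}
\]
For $j<n$ we have $b^{(n+1)}R_j^n=s_nb^{(n)}R_j^{n-1}$, and $s_n$ commutes with $H_{n-1}$. So $\tr$ is characterized by
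\begin{equation}\label{trdef}
\tr(hb^{(n+1)}\otimes\zeta)=h\otimes[b]\zeta,\qquad
\tr(hs_nh'\otimes\zeta)=hh'\otimes\zeta\qquad(h,h'\in H_n).
\end{equation}
It follows that $\tr$ is an $(H_n,K_n)$-bimodule map. We do not claim, or need, that it commutes with right multiplication by beads. Note that $\tr^2(g\otimes\zeta)=\tau(g)\zeta$ for $g\in H_2$.

\begin{lemma}\label{key}
The system $W_n=H_n\otimes Z(H)$ is Markov.
\end{lemma}

\begin{proof}
Property (M0) is clear, and (M1) follows from (\ref{trdef}) because $[1]=\delta$. In this proof we write $r:=s_n$ and $s:=s_{n+1}$.

For $h,h'\in H_n$ we have
\[
s\,hb^{(n+1)}s^{-1}=hb^{(n+2)},\qquad s\,hrh'\,s^{-1}=hr^{-1}\,s\,rh'.
\]
So (\ref{trdef}) gives $\tr(sws^{-1})=\tr(w)$ for $w\in W_{n+1}$. Also $s^{-1}ws-sws^{-1}=z(sw-ws)$, which has trace zero by (M1). This proves (M2).

We prove (M3) by induction on $n$. The case $n=0$ holds by the definition (\ref{Z}) of $Z(H)$. Let $n\ge1$. The elements $w$ satisfying (M3) form an $(H_n,K_n)$-subbimodule of $W_{n+2}$. We have
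\[
a^{(n+1)}b^{(n+2)}=rs\,a^{(n)}b^{(n+1)}(rs)^{-1},\qquad
K_{n+2}=\sum_{g\in\{1,\,s^{-1},\,s^{-1}r^{-1}\}}K_{n+1}\,g\,K_n.
\]
So the bimodule $W_{n+2}$ is generated by the elements $rsy$, $rsys^{-1}$ and $rsys^{-1}r^{-1}$ with $y\in W_{n+1}$. We treat these in turn, using $srs=rsr$, (M1) and (M2).

If $w=rsy$, then $\tr^2(sw)=\tr^2(rs\,ry)=\tr(r^2y)$. On the other hand $\tr(sys)=\tr(y)+zy$, so
\[
\tr^2(ws)=\tr\big(r\tr(y)+zry\big)=\tr(y)+z\tr(ry)=\tr(r^2y).
\]

If $w=rsys^{-1}$, then $\tr^2(sw)=\tr(r\tr(ry))=\tr(ry)$, and $\tr^2(ws)=\tr^2(rsy)=\tr(ry)$.

If $w=rsys^{-1}r^{-1}$, then $sw=rs(ry)s^{-1}r^{-1}$ and $ws=rs(yr)s^{-1}r^{-1}$. Two applications of (M2) give $\tr^2(sw)=\tr^2(ry)$ and $\tr^2(ws)=\tr^2(yr)$. These are equal by induction.
\end{proof}

\subsection{\boldmath A filtered representation of $\AOB(A)$}\label{filtered}
Now let $H$ be the tower of \S\ref{towerA}. The next construction is a diagrammatic form of the action of the enveloping algebra of a pre-Lie algebra on its symmetric algebra \cite{OG}.

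Let $\mathcal G$ be the free symmetric monoidal supercategory on an object $\up$ with a dual and an action of $B$. Its morphisms are oriented Brauer diagrams with bubbles, along whose strands beads slide freely. We write $y$ for the dot in $\mathcal G$, and grade by the number of dots. If $\ob a$ has $n$ letters of each kind, then
\[
V(\ob a):=\Hom_{\mathcal G}(\varnothing,\ob a)\cong B^{\otimes n}\otimes\k S_n\otimes\Sym(B/[B,B]).
\]

Given two points $u,v$ on the strands of a diagram, let $\Omega_{uv}$ be the operation of cutting at these points and splicing in $\Omega$, with its first strand at $u$ and its second at $v$. Such operations commute when they are performed at disjoint sets of points. We write $i$ for the end of the strand at the $i$th letter $\up$ of $\ob a$, and $y_i$ for the operation of adding a dot there. Define operators on $V(\ob a)$ by
\[
\partial_i:=-\sum_*\Omega_{*i},\qquad Y_i:=y_i+\partial_i.
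\]
Here $*$ runs over the points immediately after the dots of the diagram. The operator $\partial_i$ respects the relation $ay=y\psi(a)$, because $\Omega$ commutes with tokens on its first strand. So it is well defined.

\begin{lemma}\label{prelie}
Let $\OB$ and the tokens act on $V$ through $\mathcal G$, and let $x\,\ob a$ act by $Y_1$. This makes $V$ a representation of $\OS(H)\cong\AOB(A)$.
\end{lemma}

\begin{proof}
The operator $Y_1$ commutes with morphisms of $\OB$ and with tokens applied to the other letters, and $sY_1s=Y_2$. By (\ref{Om}), we have $aY_1=Y_1\psi(a)$, and $Y_2+\Omega_{12}$ commutes with tokens on the first letter. It remains to show that $[Y_1,Y_2+\Omega_{12}]=0$. We separate this commutator by degree.

Its component of degree two is $[y_1,y_2]=0$.

In degree one, only the new dot contributes to $[\partial_1,y_2]$, so $[\partial_1,y_2]=-\Omega_{21}y_2$. Similarly $[y_1,\partial_2]=\Omega_{12}y_1$. The last identity in (\ref{omega}) gives $y_1\Omega_{12}=\Omega_{21}y_2$, so $[y_1,\Omega_{12}]=\Omega_{21}y_2-\Omega_{12}y_1$. These three terms add up to zero.

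In degree zero, the terms of $[\partial_1,\partial_2]$ that involve two different dots cancel. Thus
\[
[\partial_1,\partial_2]+[\partial_1,\Omega_{12}]=\sum_*[\Omega_{*2}+\Omega_{12},\Omega_{*1}].
\]
Each bracket on the right is computed in $\End_{\mathcal G}(\up^3)$ and spliced in at the points $*,1,2$. Now $\Omega_{*2}+\Omega_{12}$ commutes with tokens at $*$ and at $1$, and with the transposition of these two strands. So it commutes with $\Omega_{*1}$, and the sum vanishes.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem~\ref{thm1}}
Extend $[b]\mapsto\Delta(b)$ to a homomorphism $\Delta:T(B)\to E_0$, and define
\[
\Phi:H_n\otimes T(B)\to E_n,\qquad h\otimes\zeta\mapsto h\circ(\Delta(\zeta)\up^n).
\]
The formulas of \S\ref{universal} also make $H_n\otimes T(B)$ into a system. Since $(E_n)$ is Markov, (M1) and (M2) show that its partial trace satisfies $\tr(s_n)=1$ and $\tr(b^{(n+1)})=\Delta(b)\up^n$. This partial trace is also an $E_n$-bimodule map. Comparing with (\ref{trdef}), we see that $\Phi$ is a map of systems. By (M1) and (M3) for $(E_n)$, the homomorphism $\Delta$ kills the relations in (\ref{Z}). So $\Phi$ factors through $W_n=H_n\otimes Z(H)$.

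By Lemmas~\ref{regular}--\ref{key}, $\Phi$ is therefore a natural transformation $W\to\Hom_{\OS(H)}(\varnothing,-)$. In the other direction, let $\Psi(g):=W(g)(1)$, where $1\in W_0=Z(H)$. As $\Phi(1)$ is the identity of $\varnothing$, we have $\Phi\circ\Psi=\operatorname{id}$.

The bubble $\Delta(b)$ acts on $W_0$ as left multiplication by $[b]$. Every $h\otimes\zeta$ is obtained from $\zeta\in W_0$ by applying $c_n$ and then $h$. Hence $\Psi$ is surjective, and $\Phi$ is bijective. This proves the first two assertions.

For the last assertion we need $\down$ to be a dual of $\up$ on the other side as well. Put $e:=d\circ t$ and $c':=t\circ c$. Apply what we have proved to the tower $K=(K_n)$, for which $\OS(K)=\OS$ and $Z(K)=\k$. It gives $\End_{\OS}(\up)=\k$, and so $\End_{\OS}(\down)=\k$ by taking mates. Thus $(e\up)\circ(\up c')$ and $(\down e)\circ(c'\down)$ are scalars. By rule (d), both act on $W(\up\down)=\k$ as $\tr(s_1^{-1})=\theta$. So $e$ and $\theta^{-1}c'$ form a duality.

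Consequently, in $\OS(H)$ we have bijections
\[
\Hom(\ob a\up,\ob b)\cong\Hom(\ob a,\ob b\down),\qquad\Hom(\ob a\down,\ob b)\cong\Hom(\ob a,\ob b\up).
\]
They are right $Z(H)$-linear by interchange. Iterating them reduces $\Hom(\ob a,\ob b)$ to a space $\Hom(\varnothing,\ob c)\cong E_n$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
Put $J_n:=H_nIH_n$ and $P:=BB'$. By (\ref{local}), $P+sP=P+Ps$. This is a subalgebra containing $B$ and $s$, so it equals $H_2$. As $I$ is graded, $PI=IP=IB'=B'I$. Hence $J_2=IH_2+sIH_2$, and
\[
sIH_2=sB'IK_2\subseteq(Bs+P)IK_2\subseteq BI^{(2)}K_2+IH_2.
\]
Therefore $J_2=IH_2+BI^{(2)}K_2$. For $n\ge1$, this and Lemma~\ref{span} give
\[
N:=J_nH_{n+1}+H_nI^{(n+1)}K_{n+1}=J_nH_{n+1}+H_n\,uJ_2K'.
\]
The first expression is stable under right multiplication by $K_{n+1}$, and the second under right multiplication by $B$. So $N$ is a right ideal of $H_{n+1}$, and it is contained in $J_{n+1}$. It contains $H_{n+1}I=H_nuH_2IK'$. Thus $N=J_{n+1}$.

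By induction on $n$, it follows that
\[
J_n=\sum_{i=1}^nB^{(1)}\cdots B^{(i-1)}I^{(i)}B^{(i+1)}\cdots B^{(n)}K_n.
\]
So (\ref{pbw}) induces an isomorphism $(B/I)^{\otimes n}\otimes K_n\cong H_n/J_n$. In other words, $H^I:=(H_n/J_n)$, with $H^I_0:=\k$, is a PBW tower. Comparing presentations, we have $\OS(H)^I=\OS(H^I)$ and $Z(H^I)=Z^I$. Now apply Theorem~\ref{thm1} to $H^I$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
In $\gr\AOB(A)$, all beads slide through crossings. So there are surjections $\Theta:V(\ob a)\to\gr\Hom_{\AOB(A)}(\varnothing,\ob a)$. By Lemma~\ref{prelie}, acting on the empty diagram gives filtered maps $\Hom_{\AOB(A)}(\varnothing,\ob a)\to V(\ob a)$. Since $Y_1-y_1$ has degree zero, their associated graded maps are left inverse to $\Theta$. Hence $\Theta$ is bijective.

The case $\ob a=\varnothing$ is the first statement of (i). If $B/[B,B]$ is projective, choose a homogeneous section $B/[B,B]\to B$. As $Z$ is supercommutative, we get a homomorphism $\Sym(B/[B,B])\to Z$. It is an isomorphism because its associated graded map is one.

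Next we show that the tower $H$ of \S\ref{towerA} is PBW. Modulo terms with fewer dots, $B$ and $B^{(2)}$ supercommute. So $H_2=BB^{(2)}K_2$, and (\ref{pbw}) is surjective by Lemma~\ref{span}. Compose (\ref{pbw}) with the map $H_n\to V(\up^n\down^n)$ given by acting on $c_n$. The associated graded of the composite is the split injection $v\mapsto v\otimes1$. So (\ref{pbw}) is injective. As $H$ is also local, (ii) follows from Lemma~\ref{idA} and Theorem~\ref{thm2}, applied over $\k[\delta]$.

For (iii), the beads $x^ra$ with $r<\ell$ form a basis of $B/I$. By (ii), the corresponding standard diagrams form a $Z^I$-basis. Let $F_N$ be the $Z^I$-span of those with at most $N$ dots.

Every diagram with at most $N$ dots lies in $F_N$, by induction on $N$. Indeed, modulo diagrams with fewer dots, beads and bubbles move freely, and any $\ell$ dots on one strand can be brought to the left edge and replaced by $x^\ell-f$. In particular, a diagram as in (iii) with $N$ dots agrees modulo $F_{N-1}$, up to sign, with the standard diagram that has the same matching and labels. The transition matrix is thus triangular with signs on the diagonal. \qed

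\subsection{Proof of Theorem~\ref{thm4}}
Let $H$ be the tower of \S\ref{towerQ}. In $\widehat{\AQ}$, property (M2) gives $\up\Delta(p)=\tr(p')=\Delta(p)\up$, and likewise for $q$. Taking mates gives the same with $\down$ in place of $\up$. So imposing (\ref{aq2}) amounts to tensoring each morphism space over $Z(H)$ with $Z(H)/\langle[p],[q]\rangle$. By Lemma~\ref{idQ} and Theorems~\ref{thm1} and~\ref{thm2}, we obtain
\begin{equation}\label{AQhom}
\Lambda=Z(H)/\langle[p],[q]\rangle,\qquad\Hom_{\AQ}(\ob a,\ob b)\cong B^{\otimes n}\otimes K_n\otimes\Lambda,
\end{equation}
as well as the assertion about $\AQ^I$. The other two assertions are the following lemmas.

\begin{lemma}\label{Lambda}
The algebra $\Lambda$ is the polynomial algebra on $\Delta(X^r)$ for $r\ge1$.
\end{lemma}

\begin{proof}
We first show that these bubbles generate. Bending the first and third identities in (\ref{pq}) gives $\sigma\circ(\down p)=(p\down)\circ\sigma$ and
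\[
\sigma\circ(p^*\up)=(\up p^*)\circ\sigma+z\,c\circ d\circ(p^*\up)-z\,(p\down)\circ c\circ d.
\]
Compose with $e=d\circ t$, and use $\delta=\Delta(p)=0$ and $d\circ(p^*\up)=d\circ(\down p)$. We get $e\circ(p\down)=e\circ(\up p^*)$. The same argument applies to $q$, with $\sigma^-$ in place of $\sigma$, because $e\circ\sigma^-=d$. So tokens slide around all cups and caps (cf.\ \cite{S2}), and $\Delta$ is a supertrace on $B$.

An alternating word of odd length at least three begins and ends with the same letter. So its bubble reduces to $\pm\Delta(p)$ or $\pm\Delta(q)$, and vanishes. Also $\Delta(1)=0$ and $\Delta(X^{-r})=\Delta(pX^rp^{-1})=-\Delta(X^r)$. Hence $\Lambda$ is generated by the commuting elements $\Delta(X^r)$ for $r\ge1$.

For algebraic independence, extend scalars to $\k[h_1,h_2,\dots]$. Define a linear form $\beta$ on $B$ by $\beta(X^{\pm r})=\pm h_r$ for $r\ge1$, letting $\beta$ vanish on $1$ and on odd elements. It is a supertrace, because conjugation by $p$ or $q$ inverts $X$. We must show that $[b]\mapsto\beta(b)$ respects the relations in (\ref{Z}). Define $E:H_2\to B$ by
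\[
E(ab^{(2)})=\beta(b)a,\qquad E(asb)=ab,
\]
and put $\varphi:=\beta\circ E$. What we need is that $\varphi(sg-gs)=0$ for all $g\in H_2$.

By (\ref{two}) and $\beta(1)=0$, we have $E(as^{-1}bs)=\beta(b)a$ and $E(as^{-1}b)=ab$. So our arguments are symmetric under the substitution
\[
(s,z,p,q)\mapsto(s^{-1},-z,q,p).
\]
As $q$ supercommutes with $B^{(2)}$, the map $E$ commutes with right multiplication by $q$. By symmetry it does so for $p$. Thus $E$ is a $B$-bimodule map, and $\varphi(gq)=-\varphi(qg)$ for odd $g$.

For $g=asb$ we have $sg=a^{(2)}b+zsab$ and $gs=ab^{(2)}+zasb$. Hence
\[
\varphi(sg)=\beta(a)\beta(b)+z\beta(ab)=\varphi(gs).
\]

It remains to show that $D(a,b):=\varphi(sab^{(2)}-ab^{(2)}s)$ vanishes. By (\ref{two}) and the case just treated, $D$ is unchanged on replacing $s$ by $s^{-1}$ throughout. We claim that $D(aq,b)=D(a,qb)$. Since $\varphi(aqb^{(2)}s)=\beta(aqb)=\varphi(a(qb)^{(2)}s)$, the claim amounts to
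\[
\varphi(saqb^{(2)})=\varphi(sa(qb)^{(2)}).
\]
We may assume that $|a|+|b|$ is odd. Moving $q$ once around gives
\[
\varphi(saqb^{(2)})=(-1)^{|b|+1}\varphi(qsab^{(2)})=\varphi(a^{(2)}qsb^{(2)})=\varphi(sa\,q's\,bs^{-1}).
\]
Now substitute $q's=sq-zq+zq'$ from (\ref{pq}). The first term gives $\varphi(sa(qb)^{(2)})$. The second gives a multiple of $\varphi((aqb)^{(2)})=\beta(1)\beta(aqb)=0$. The third gives a multiple of $\varphi(q(ab)^{(2)})=\beta(q)\beta(ab)=0$. This proves the claim.

By symmetry, $D(ap,b)=D(a,pb)$ too. Hence $D(a,b)=D(ab,1)=\beta(ab)-\beta(ab)=0$.
\end{proof}

\begin{lemma}
The normally ordered diagrams form a basis of $\Hom_{\AQ}(\ob a,\ob b)$ over $\Lambda$, acting on either side.
\end{lemma}

\begin{proof}
By base change we may take $\k=\Z[z]$. The morphism space is $\k$-free, by (\ref{AQhom}) and Lemma~\ref{Lambda}. Modulo $z$, the category is symmetric monoidal. So the products of normally ordered diagrams with monomials in the $\Delta(X^r)$ reduce, up to sign, to the basis coming from (\ref{AQhom}). A linear relation between these products can be divided by $z$ until it is non-trivial modulo $z$. Hence they are linearly independent.

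For spanning, first note that bubbles can be moved across strands without creating crossings. Indeed,
\[
H_2=BB^{(2)}+BsB=BB'+BsB.
\]
Apply $\tr$ to $\up b$ and to $b^{(2)}$ using these two decompositions. This expresses a bubble on either side of $\up$ in terms of tokens and bubbles on the other side. Taking mates does the same for $\down$.

Now we use the usual straightening argument, by induction on the number of crossings. Token-free parts of a diagram satisfy the Reidemeister moves \cite[\S2]{S2}, and tokens slide around cups and caps. Modulo diagrams with fewer crossings, we may switch crossings by (\ref{hecke}), and slide tokens through them by (\ref{pq}). So we may perform any Reidemeister move on the underlying plane curves that does not increase the number of crossings. Such moves bring the diagram to the chosen lift of its matching together with crossing-free loops. Each loop is moved to the required edge as it appears. Finally, the tokens on each strand are collected at the chosen point.
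\end{proof}

\subsection{Comparison with the theorems of Brundan, Comes, Nash and Reynolds}
Take $A=\k$, $\psi=\operatorname{id}$ and $\omega=1\otimes1$. Then $\AOB(A)=\AOB$ and $B=\k[x]$. By Theorem~\ref{thm3}(i), $Z$ is the polynomial algebra on the bubbles $\Delta_i=\Delta(x^{i-1})$ for $i\geq1$.

If $f$ is monic of degree $\ell$, then $\AOB(A)^{(f)}=\OB^f$. The relations $\Delta(x^rf)=0$ for $r\ge0$ eliminate $\Delta_{\ell+1},\Delta_{\ell+2},\dots$ in turn, leaving $Z^{(f)}=\k[\Delta_1,\dots,\Delta_\ell]$. So Theorem~\ref{thm3}(iii) specializes to \cite[Theorems 1.2 and 1.5]{BCNR}, over any commutative ring. Neither of those theorems was used above.

\end{document}
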